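\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{headline}{Corollary \ref{cor:post}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cat}{{}^\frown}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cW}{\mathcal{W}}

\title[A degree-invariant solution to Post's problem]{A Degree-Invariant $\Pi^0_2$ Solution to Post's Problem in the Arithmetic Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{arithmetic degrees, singleton, implicit definability, Post's problem, Martin's conjecture}
\subjclass[2020]{Primary 03D30; Secondary 03D55, 03E15}

\begin{document}

\begin{abstract}
Sacks asked whether Post's problem has a solution that is well defined on degrees. We ask this in the arithmetic degrees, with $\Pi^0_2$ singletons in the role of the r.e.\ sets, and show that the answer is yes. There is a function $F$ with $\Pi^0_2$ graph which is well defined on arithmetic degrees and satisfies $X<_aF(X)<_aX^{(\omega)}$ for every $X$. The complexity $\Pi^0_2$ is the least possible. Every countable partial order embeds into the operators of this kind, and there are degree-invariant minimal pair, splitting and jump inversion theorems for them. Finally, every increasing $\Delta^1_1$ function on the arithmetic degrees that avoids the $\omega$-jump lies strictly below one with $\Pi^0_2$ graph that still avoids it.
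\end{abstract}

\maketitle

\section{Introduction}

The arithmetic degrees come with a jump, $X\mapsto X^{(\omega)}$, and with a natural supply of simply definable sets, the $\Pi^0_2$ singletons. These include the $\omega$-REA sets \cite{JS}, and they do much of the work that the r.e.\ sets do in the Turing degrees. The corresponding form of Post's problem was solved by Harrington \cite{Har}, who built a $\Pi^0_2$ singleton of arithmetic degree strictly between $0$ and $0^{(\omega)}$. Gerdes \cite{Ger} has since shown that such a singleton can even have minimal arithmetic degree.

These constructions relativize, but the singleton they attach to $X$ is defined from the set $X$ and not from its degree. In the Turing degrees this defect is the subject of a well-known question of Sacks \cite{Sacks}, who asked for a solution to Post's problem that is well defined on degrees. Lachlan \cite{Lac} showed that no r.e.\ solution is uniformly well defined, and Downey and Shore \cite{DS} restricted the non-uniform possibilities. Martin's conjecture predicts that no Borel function on the Turing degrees lies strictly between the identity and the jump.

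For the arithmetic degrees, Slaman and Steel showed that Martin's conjecture is false (see \cite{MSS}). However, their construction rests on arithmetically generic reals, which are never singletons, and it supplies no arithmetic definition of the function it produces. So the conjecture might still have held for simply definable operators, which are the subject of Sacks's question. We show that it does not.

\begin{headline}
There is a function $F\colon2^\omega\to2^\omega$ with $\Pi^0_2$ graph such that, for all $X$ and $Y$,
\[
X\equiv_aY\implies F(X)\equiv_aF(Y)\qquad\text{and}\qquad X<_aF(X)<_aX^{(\omega)}.
\]
Moreover, $F(X)^{(\omega)}\equiv_TX^{(\omega)}$.
\end{headline}

Thus a single $\Pi^0_2$ formula assigns to every arithmetic degree an intermediate degree above it. No $\Sigma^0_2$ formula can do this, since a $\Sigma^0_2(X)$ singleton in $2^\omega$ is computable in $X$.

The same construction gives invariant versions of several basic theorems on r.e.\ degrees: embedding of all countable partial orders, minimal pairs, splitting of the jump and jump inversion (Corollary \ref{cor:package}). It also shows that $\Pi^0_2$ operators are cofinal among the increasing $\Delta^1_1$ invariant functions that avoid the $\omega$-jump (Corollary \ref{cor:cofinal}). We do not obtain an $\omega$-REA operator, nor an invariant form of Gerdes's minimality theorem. Both are posed as questions in Section \ref{sec:main}.

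The proof combines two earlier ideas. Invariance comes from coding the values of $F$ into one another's jumps, as Slaman and Steel did. The $\Pi^0_2$ definition comes from a tower of trees, as in Harrington's work \cite{Har,Ger10,Sim,Ger}. The obstacle to combining them is that the $k$-th level of the tower for $X$ works with the oracle $X^{(k)}$, and arithmetically equivalent reals need not have any Turing equivalent finite jumps. So their towers have no common level at which to cooperate. The new ingredient is a tower whose $k$-th level can meet requirements posed by \emph{any} oracle that computes $X^{(k)}$ but not $X^{(k+1)}$. Given an oracle, each of finitely many reals then has a level suited to it.

\section{Background}

\subsection{Computations, Strings and Degrees}

A \emph{real} is an element of $2^\omega$. We write $X\le_aY$ if $X\le_TY^{(k)}$ for some $k$. The $e$-th Turing functional is $\Phi_e$. A finite string used as an oracle answers only queries in its domain. We write $\subseteq$ for extension of strings and $\cat$ for concatenation, and $bX$ is the real $X$ with the bit $b$ prefixed. Strings and tuples are identified with their codes, and the pair code satisfies $\langle k,t\rangle\ge t$. The set of paths through a tree $T\subseteq\omega^{<\omega}$ is $[T]$. A function that is joined to a set is identified with its graph, which does not affect $\Pi^0_2$ definability.

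We use the following fact, due to Enderton and Putnam \cite{EP}.

\begin{lemma}\label{lem:EP}
If $U^{(n)}\le_TZ$ for every $n$, then $U^{(\omega)}\le_TZ''$.
\end{lemma}

\subsection{Singletons and Invariant Operators}

\begin{definition}
A \emph{singleton operator} is a function $F\colon2^\omega\to2^\omega$ with $\Pi^0_2$ graph such that $X\le_TF(X)$ for all $X$. A function $F$ is \emph{invariant} if $X\equiv_aY$ implies $F(X)\equiv_aF(Y)$. It is \emph{uniformly invariant} if indices for the second equivalence can be computed from indices for the first.
\end{definition}

By adding least witnesses, a $\Pi^0_2(X)$ singleton can be turned, uniformly, into a Turing equivalent (over $X$) function that is the only path through an $X$-computable tree \cite[Lemma 2.1]{Ger}.

Fix a notation for a computable ordinal $\alpha\ge\omega$. We need two standard facts from \cite[Chapter II]{HRT}. First, $X^{(\alpha)}$ is uniformly a $\Pi^0_2(X)$ singleton. So there is a uniformly $X$-computable tree $U^X$ with exactly one path $h_X$, and $h_X\equiv_TX^{(\alpha)}$ uniformly. Second, if $Y=\Phi_a(X^{(k)})$ then $Y^{(\alpha)}\le_TX^{(\alpha)}$, uniformly in $a$ and $k$.

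\subsection{Rates of Growth}

The set $X^{(j+1)}$ is r.e.\ in $X^{(j)}$. Let $m^X_j(x)$ be the least stage by which all its elements below $x$ have been enumerated. Then $m_j^X\le_TX^{(j+1)}$, and the relation $s<m^X_j(x)$ is r.e.\ in $X^{(j)}$. Any function majorizing $m_j^X$ computes $X^{(j+1)}$ when joined with $X^{(j)}$. The next lemma is a simultaneous form of r.e.\ permitting.

\begin{lemma}\label{lem:permit}
Let $p\ge1$, and suppose that $Y_u^{(j_u)}\le_TZ$ and $Y_u^{(j_u+1)}\not\le_TZ$ for each $u<p$. For every $Z$-computable $\ell\colon\omega^p\to\omega$ there is a tuple $\vec x$ such that $\ell(\vec x)<m^{Y_u}_{j_u}(x_u)$ for all $u<p$.
\end{lemma}

\begin{proof}
For $p=1$ this says that no $Z$-computable function majorizes $m^{Y_0}_{j_0}$, which holds by hypothesis. Let $p>1$. By induction, for each $x_0$ there are $x_1,\dots,x_{p-1}$ satisfying the inequalities for $u\ge1$. These inequalities are r.e.\ in $Z$, so we can find such a tuple $\vec x(x_0)$ computably in $Z$. Now apply the case $p=1$ to $x_0\mapsto\ell(\vec x(x_0))$.
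\end{proof}

\section{Invariance and the Number of Jumps}

\subsection{Motivation}

The obvious way to make $F$ invariant is to code $F(Y)$ into $F(X)$, for all $Y\equiv_aX$, at some fixed depth. We first show that this cannot work, even for Turing equivalent $Y$. This explains the shape of the construction, but it is not used in the proof of the main theorem.

We need a consequence of Steel's theorem \cite{Steel}, \cite{MSS}. Suppose that $G$ is Borel, that $X\le_TG(X)$ for all $X$, and that indices for $G(X)\equiv_TG(Y)$ are determined by indices for $X\equiv_TY$. Then either there is an $n$ with $G(X)\equiv_TX^{(n)}$ on a Turing cone, or on a Turing cone $G(X)$ computes every $X^{(n)}$. The idea of gaining uniformity at the cost of two jumps appears in \cite{DS}.

\begin{proposition}\label{prop:bounded}
Let $F$ be a singleton operator. Suppose there is a $k$ such that $X\equiv_TY$ implies $F(Y)\le_TF(X)^{(k)}$. Then either $F(X)\equiv_aX$ on a Turing cone, or $X^{(\omega)}\le_aF(X)$ on a Turing cone.
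\end{proposition}

\begin{proof}
Let $G_{a,b}(X)=F(\Phi_a(X))$ if $\Phi_a(X)$ is a real and $\Phi_b(\Phi_a(X))=X$, and let it be empty otherwise. Put $G(X)=X''\oplus\bigoplus_{a,b}G_{a,b}(X)$. Composing indices shows that $G$ has the uniformity required by Steel's theorem.

The oracle $F(X)^{(k+2)}$ can search for an $e$ such that $\Phi_e(F(X)^{(k)})$ is total and satisfies the $\Pi^0_2$ definition of $F(\Phi_a(X))$. Hence $F(X)\le_TG(X)\le_TF(X)^{(k+2)}$. Now apply Steel's theorem and Lemma \ref{lem:EP}.
\end{proof}

\subsection{Generating Arithmetic Equivalence}

So the depth of coding must be unbounded. We will code into the jump of $F(X)$ only the values at finitely many neighbors of $X$, and reach the other values by iterating. Finitely many neighbors suffice, by a device like the one Bard \cite{Bard} used for Turing equivalence.

\begin{definition}
A \emph{move} is a function $\theta\colon2^\omega\to2^\omega$ of the form $\theta(X)=\Phi_e(X^{(k)})$, for fixed $e$ and $k$, such that $\theta(X)\equiv_aX$ and $\theta(X)$ has the same first bit as $X$. Given finitely many moves, $Y$ is \emph{reachable} from $X$ if it is obtained from $X$ by a finite, possibly empty, sequence of them.
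\end{definition}

Write $[b,p,X]$ for the real $b0^p1X$, where $b<2$ and $p\in\omega$.

\begin{lemma}\label{lem:moves}
For each computable partial order $\le_P$ on $\omega$ there are three moves such that the reals reachable from $[b,p,X]$ are exactly the $[b,q,Y]$ with $q\le_Pp$ and $Y\equiv_aX$. A suitable sequence of moves can be computed from $q$ and indices for $X\equiv_aY$.
\end{lemma}

\begin{proof}
For $i<2$ let $\theta_i([b,p,X])=[b,p,iX]$. Let
\[
\theta_2([b,p,0^{\langle a,a',q\rangle}1X])=[b,q,Y]
\]
if $q\le_Pp$, $Y=\Phi_a(X')$ is a real, and $\Phi_{a'}(Y')=X$. In all other cases let $\theta_i$ fix its argument. These are moves, and they reach only reals of the stated form.

They lead from $[b,p,X]$ to $[b,q,Y]$ whenever $q\le_Pp$, $Y\le_TX'$ and $X\le_TY'$. In general, choose $k$ with $Y\le_TX^{(k)}$ and $X\le_TY^{(k)}$. In the sequence
\[
X,\ X',\dots,X^{(k)},\ X^{(k)}\oplus Y',\dots,X^{(k)}\oplus Y^{(2k)},\ Y^{(2k)},\ Y^{(2k-1)},\dots,Y
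\]
each of any two consecutive terms is computable in the jump of the other.
\end{proof}

\section{Invariant Singletons}\label{sec:main}

All our results follow from the next theorem.

\begin{theorem}\label{thm:main}
Let $\alpha\ge\omega$ be a computable ordinal and let $\theta_0,\dots,\theta_{r-1}$ be moves. Let $B\subseteq2^\omega$ be a set such that $X^{(\alpha)}$ uniformly decides whether $X\in B$. There is a singleton operator $F$ such that the following hold whenever $X\equiv_aY$ and $X,Y$ have the same first bit.
\begin{enumerate}
\item\label{m:jump} $F(X)\not\le_aX$, and $F(X)\le_TX^{(\alpha)}\equiv_TF(X)^{(\omega)}$.
\item\label{m:reach} $F(Y)\le_aF(X)$ if and only if $Y$ is reachable from $X$.
\item\label{m:meet} If no real is reachable from both $X$ and $Y$, then every set arithmetic in both $F(X)$ and $F(Y)$ is arithmetic in $X$.
\item\label{m:avoid} If $U\le_aX$ and $U^{(\omega)}\le_aF(X)$, then $U^{(\omega)}\le_aX$.
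\item\label{m:split} $F(0X)\oplus F(1X)\equiv_TX^{(\alpha)}$.
\end{enumerate}
Moreover, $F(X)$ uniformly computes $X$ and decides whether $X\in B$, and each $F(\theta_iX)$ is uniformly computable from a fixed finite jump of $F(X)$.
\end{theorem}

We derive its consequences before proving it.

\begin{corollary}\label{cor:package}
Let $\alpha\ge\omega$ be a computable ordinal and $\le_P$ a computable partial order on $\omega$. There are uniformly invariant singleton operators $F^b_p$, for $b<2$ and $p\in\omega$, such that for every $X$:
\begin{enumerate}
\item $X<_aF_p^b(X)$ and $X^{(\omega)}\not\le_aF_p^b(X)$;
\item $F_q^b(X)\le_aF_p^b(X)$ if and only if $q\le_Pp$;
\item if $p$ and $q$ have no common lower bound, then the arithmetic degrees of $F_p^b(X)$ and $F_q^b(X)$ have that of $X$ as their infimum;
\item $F_p^b(X)^{(\omega)}\equiv_TX^{(\alpha)}\equiv_TF_p^0(X)\oplus F_p^1(X)$.
\end{enumerate}
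\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the moves of Lemma \ref{lem:moves} with $B=\emptyset$, and put $F^b_p(X)=F([b,p,X])$. To see that $X^{(\omega)}\not\le_aF_p^b(X)$, use \eqref{m:avoid} with $U=X$. Uniform invariance follows from the last sentences of the lemma and the theorem. The rest is immediate.
\end{proof}

\begin{corollary}\label{cor:post}
There is a function $F\colon2^\omega\to2^\omega$ with $\Pi^0_2$ graph such that, for all $X$ and $Y$,
\[
X\equiv_aY\implies F(X)\equiv_aF(Y)\qquad\text{and}\qquad X<_aF(X)<_aX^{(\omega)}.
\]
Moreover, $F(X)^{(\omega)}\equiv_TX^{(\omega)}$.
\end{corollary}

\begin{proof}
Take $\alpha=\omega$ and $F=F_0^0$ in Corollary \ref{cor:package}.
\end{proof}

Every countable partial order embeds into a computable one. So the invariant singleton operators between the identity and the $\omega$-jump, ordered pointwise or on a cone, embed every countable partial order. The analogue of Martin's conjecture would have them prewellordered.

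The next result says that little is lost by requiring a $\Pi^0_2$ graph.

\begin{corollary}\label{cor:cofinal}
Let $G\colon2^\omega\to2^\omega$ be an invariant $\Delta^1_1$ function with $X\le_aG(X)$ for all $X$. There is an invariant singleton operator $H$ such that, for all $X$, we have $G(X)<_aH(X)$ and
\[
X^{(\omega)}\le_aH(X)\iff X^{(\omega)}\le_aG(X).
\]
\end{corollary}

\begin{proof}
Let $\tilde X=[0,0,X\oplus G(X)]$, and let $B$ be the set of all reals $\tilde X$. This set is $\Delta^1_1$, so for some computable $\alpha\ge\omega$ membership in it is uniformly decided by the $\alpha$-th jump. Apply Theorem \ref{thm:main} to $\alpha$, $B$ and the moves of Lemma \ref{lem:moves} for any $\le_P$. Put $H(X)=F(\tilde X)$.

A set $W$ equals $H(X)$ just if the real $V$ decoded from $W$ has the form $[0,0,X\oplus Y]$, we have $W=F(V)$, and $W$ reports that $V\in B$. This is a $\Pi^0_2$ condition. If $X\equiv_aY$ then $\tilde X$ and $\tilde Y$ are reachable from each other, so $H$ is invariant. Since $\tilde X\equiv_aG(X)$, the remaining claims follow from \eqref{m:jump} and from \eqref{m:avoid} with $U=X$.
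\end{proof}

Since singletons are determined by rates of growth, we also obtain an invariant intermediate rate of growth.

\begin{corollary}
There is a map $X\mapsto\mu_X\in\omega^\omega$ with $\Pi^0_1$ graph such that $X\equiv_aY$ implies $\mu_X\equiv_a\mu_Y$, no function arithmetic in $X$ dominates $\mu_X$, and no function arithmetic in $\mu_X$ dominates all functions arithmetic in $X$.
\end{corollary}

\begin{proof}
With $F$ as in Corollary \ref{cor:post}, let $\mu_X\equiv_TF(X)$ be the only path through a uniformly $X$-computable tree. By K\"onig's lemma, any function dominating $\mu_X$ computes it when joined with $X$. This gives the second claim. A function dominating every $m_j^X$ computes every $X^{(j)}$ when joined with $X$. So the third claim follows from Lemma \ref{lem:EP}.
\end{proof}

Two natural strengthenings are beyond the present method.

\begin{question}
Can the function in Corollary \ref{cor:post} be an $\omega$-REA operator?
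\end{question}

\begin{question}
Is there an invariant singleton operator, or even an invariant Borel function, that sends every $X$ to a minimal cover of $X$ in the arithmetic degrees?
\end{question}

\section{Towers of Trees}\label{sec:tower}

In this section we fix a real $X$, a function $c\in\omega^\omega$, and a nonempty tree $S\subseteq\omega^{<\omega}$ computable in $X\oplus c$. We write $m_j$ for $m^X_j$. We will convert the paths through $S$ into the members of a $\Pi^0_2(X\oplus c)$ class, in a way that leaves room for arbitrary strings at every level. Everything is uniform in $X$, $c$ and an index for $S$.

\subsection{Constructing the Tower}

\begin{definition}
A \emph{$j$-block} is a string $x\cat\tau$ with $x\in\omega$, $\tau\in\omega^{<\omega}$ and $|\tau|=m_j(x)$. Let $\beta_j(0),\beta_j(1),\dots$ list the $j$-blocks in order of their codes.
\end{definition}

The map $\beta_j$ is computable in $X^{(j+1)}$. The first entry of a block determines its length. So every $f\in\omega^\omega$ has exactly one \emph{$j$-parsing}
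\begin{equation}\label{eq:parse}
f=i\cat\beta_j(h(0))\cat s_0\cat\beta_j(h(1))\cat s_1\cat\cdots
\end{equation}
with $i,s_k\in\omega$ and $h\in\omega^\omega$. Finite strings are parsed in the same way, except that the last block may be incomplete. Parsing is computable in $X^{(j+1)}$.

We now define trees $T_\pi$ for $\pi\in\omega^{<\omega}$, with $T_\pi$ uniformly computable in $X^{(|\pi|+1)}\oplus c$. By the recursion theorem we may use an index for a procedure that decides them.

For $|\rho|=j+1$, the statement that this procedure does not reject $\upsilon$ as a member of $T_\rho$ is $\Pi^0_1(X^{(j+2)}\oplus c)$. So it can be written effectively as $\forall a\,\exists b\,R(\rho,\upsilon,a,b)$, with $R$ total and computable in $X^{(j+1)}\oplus c$. Let $s(\rho,\upsilon)$ be the least $s$, if there is one, such that
\[
(\forall\upsilon'\subseteq\upsilon)(\forall a\le|\upsilon|)(\exists b\le s)\,R(\rho,\upsilon',a,b).
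\]
The graph of this partial function is computable in $X^{(j+1)}\oplus c$.

For $|\pi|=j$, let $T_\pi$ consist of the empty string and those nonempty $\tau$ whose $j$-parsing satisfies two conditions:
\begin{itemize}
\item $\pi\cat i\in S$;
\item $s_k=s(\pi\cat i,h\rs(k+1))$ for every $s_k$ that occurs in $\tau$.
\end{itemize}
Whatever index was used, this is a tree computable in $X^{(j+1)}\oplus c$. So at the fixed point the procedure is total, and $\upsilon\in T_\rho$ if and only if $\forall a\,\exists b\,R(\rho,\upsilon,a,b)$. It follows that $s(\rho,\upsilon)$ is defined for all $\upsilon\in T_\rho$. Conversely, if $s(\rho,h\rs k)$ is defined for all $k\ge1$, then $h\in[T_\rho]$.

For $|\pi|=j$ and $\rho=\pi\cat i$, define
\[
E_\rho(\upsilon)=i\cat\beta_j(\upsilon(0))\cat s(\rho,\upsilon\rs1)\cat\cdots\cat\beta_j(\upsilon(|\upsilon|-1))\cat s(\rho,\upsilon).
\]
In particular $E_\rho(\emptyset)$ is the string with the single entry $i$. The map $E_\rho$ is partial computable in $X^{(j+1)}\oplus c$. It preserves $\subseteq$ and increases length, and we extend it to infinite sequences by taking unions. By the previous paragraph, if $\rho\in S$ then $E_\rho$ maps $T_\rho$ into $T_\pi$, and
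\begin{equation}\label{eq:paths}
[T_\pi]=\{E_{\pi\cat i}(h):\pi\cat i\in S,\ h\in[T_{\pi\cat i}]\}.
\end{equation}

For $\pi\in S$ of length $n$, define the \emph{stems} $\sigma_j(\pi)\in T_{\pi\rs j}$ for $j\le n$ by
\[
\sigma_n(\pi)=\emptyset,\qquad\sigma_j(\pi)=E_{\pi\rs(j+1)}(\sigma_{j+1}(\pi)).
\]
Then $|\sigma_j(\pi)|\ge n-j$, and $\sigma_j(\pi)\subseteq\sigma_j(\pi')$ when $\pi\subseteq\pi'\in S$. Computing the stems of $\pi$ uses only finitely much of $c$.

\subsection{Verifying the Tower}

\begin{lemma}\label{lem:tower}
For $g\in[S]$ let $f_j=\bigcup_{n\ge j}\sigma_j(g\rs n)$.
\begin{enumerate}
\item The map $g\mapsto f_0$ is a bijection from $[S]$ onto $[T_\emptyset]$, and $[T_\emptyset]$ is uniformly $\Pi^0_2(X\oplus c)$.
\item We have $f_j(0)=g(j)$, and $f_j\le_Tf_0\oplus X^{(j)}$ uniformly in $j$.
\item We have $f_0=E_{g\rs1}\circ\cdots\circ E_{g\rs j}(f_j)$. In particular, $f_0\le_Tf_j\oplus c\oplus X^{(j)}$.
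\end{enumerate}
\end{lemma}

\begin{proof}
By definition $f_j\in[T_{g\rs j}]$ and $f_j=E_{g\rs(j+1)}(f_{j+1})$. This gives (3). It also shows that $g(j)$ and $f_{j+1}$ can be read from the $j$-parsing of $f_j$, which gives (2) and injectivity.

Given $f\in[T_\emptyset]$, repeated use of \eqref{eq:paths} yields $g\in[S]$ and functions $h_j$ with $h_0=f$ and $h_j=E_{g\rs(j+1)}(h_{j+1})$. Then $f\supseteq\sigma_0(g\rs n)$ for all $n$, so $f=f_0$. Finally, $T_\emptyset$ is uniformly computable in $X'\oplus c$, so $[T_\emptyset]$ is uniformly $\Pi^0_2(X\oplus c)$.
\end{proof}

One entry at the top of the tower can place any block at any lower level.

\begin{lemma}\label{lem:steer}
Given $j<n$ and a $j$-block $b$, the oracle $X^{(n)}$ can find a number $d$ with the following property. If $|\pi|=n$ and $\pi\cat d\in S$, then $\sigma_j(\pi\cat d)\supseteq\sigma_j(\pi)\cat b$.
\end{lemma}

\begin{proof}
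Let $d_{j+1}=\beta_j^{-1}(b)$. For $j<k<n$ let $d_{k+1}$ be least such that the block $\beta_k(d_{k+1})$ begins with $d_k$. Put $d=d_n$. Then $\sigma_n(\pi\cat d)=\sigma_n(\pi)\cat d_n$. If $j\le k<n$ and $\sigma_{k+1}(\pi\cat d)\supseteq\sigma_{k+1}(\pi)\cat d_{k+1}$, then applying $E_{\pi\rs(k+1)}$ gives
\[
\sigma_k(\pi\cat d)\supseteq\sigma_k(\pi)\cat\beta_k(d_{k+1}).
\]
The lemma follows by downward induction on $k$.
\end{proof}

\section{Coding and Genericity}

We now prove Theorem \ref{thm:main}. For every real $X$ at once, we build three functions by finite extensions: a \emph{table} $c_X$, a \emph{log} $z_X$ and a \emph{top path} $g_X$. The tower turns $g_X$ into functions $f_{X,j}$. We write $f_X$ for $f_{X,0}$ and put
\[
F(X)=X\oplus c_X\oplus f_X.
\]
The columns of the table converge to the data needed to recover the sets $F(\theta_iX)$. The log records when they converge, and is not part of $F(X)$. The function $f_X$ certifies that the construction was carried out correctly.

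\subsection{Machinery}

\subsubsection*{Tables and logs}
The data to be coded at $X$ is the function
\[
y_X(k)=\big\langle c_{\theta_iX}(k),\,f_{\theta_iX}(k)\big\rangle_{i<r}.
\]
A log entry is a pair $\langle t,v\rangle$, and we call $v$ its \emph{value}. A finite or infinite sequence $\gamma$ \emph{obeys} $\zeta$ if, whenever $\zeta(k)=\langle t,v\rangle$, we have $\gamma(\langle k,t'\rangle)=v$ for all $t'>t$ with $\langle k,t'\rangle$ in the domain of $\gamma$. Note that no log constrains the positions $\langle k,0\rangle$.

\subsubsection*{The top tree}
Fix an index $e$, to be chosen by the recursion theorem. For $c\in\omega^\omega$, let $S^{X,c}$ consist of the finite sequences $d_0,\eta_0,d_1,\eta_1,\dots$, of even or odd length, in which every $\eta_n$ that occurs satisfies the following. Here $\eta_{-1}=\emptyset$.
\begin{enumerate}
\item[(a)] $\eta_n$ is a string in $U^X$ that properly extends $\eta_{n-1}$.
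\item[(b)] $\eta_n$ is the shortest $\eta$ with $\eta_{n-1}\subsetneq\eta\subseteq\eta_n$ such that $\Phi_e(\eta;n)$ halts within $|\eta|$ steps.
\item[(c)] The output of that computation is $\langle d_n,c\rs n\rangle$.
\end{enumerate}
This tree is uniformly computable in $X\oplus c$. The stems and maps $E_\rho$ of a real $X$ always refer to the tower over $S^{X,c}$.

\subsubsection*{Scenes and views}
A \emph{scene} is a triple $(W,V,Z)$ with these properties:
\begin{itemize}
\item $W$ is a finite nonempty set of reals, all with the same first bit;
\item $V\subseteq W$, and $\theta_iY\in W$ for all $Y\in V$ and $i<r$;
\item $Z$ is a real with $Y\le_TZ\le_aY$ for all $Y\in W$.
\end{itemize}
For $Y\in W$, let $j_Y$ be the largest $j$ such that $Y^{(j)}\le_TZ$. It exists because $Z\le_aY$.

A \emph{view} of the scene is a family $P=(\gamma_Y,\tau_Y,\zeta_Y)_{Y\in W}$ of finite strings in which each $\gamma_Y$ obeys $\zeta_Y$. The view is \emph{true} if
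\[
\gamma_Y\subseteq c_Y,\qquad\tau_Y\subseteq f_{Y,j_Y},\qquad\zeta_Y\subseteq z_Y\qquad\text{for all }Y\in W.
\]

A view predicts part of each $f_Y$. Apply $E_{g_Y\rs1}\circ\cdots\circ E_{g_Y\rs j_Y}$ to the initial segments of $\tau_Y$, using the oracle $\gamma_Y$ in place of $c$. Let $\varphi^P_Y$ be the union of the outputs that converge. It depends on $g_Y$ only through $g_Y\rs j_Y$. By Lemma \ref{lem:tower}(3), $\varphi_Y^P\subseteq f_Y$ for true $P$, and every value of $f_Y$ is predicted by all sufficiently long true views.

\begin{definition}\label{def:continue}
A view $Q$ \emph{continues} a view $P$ if:
\begin{enumerate}
\item each string of $Q$ extends the corresponding string of $P$;
\item $\zeta^Q_Y=\zeta^P_Y$ for $Y\in W\setminus V$;
\item for $Y\in V$ and $|\zeta^P_Y|\le k<|\zeta_Y^Q|$, the tuple $\langle\gamma^Q_{\theta_iY}(k),\varphi^Q_{\theta_iY}(k)\rangle_{i<r}$ is defined and is the value of $\zeta^Q_Y(k)$.
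\end{enumerate}
A view \emph{decides} a set $\cW$ of views if it belongs to $\cW$ or has no continuation in $\cW$.
\end{definition}

The relation of continuing is r.e.\ in $Z$, because $Y^{(j_Y)}\le_TZ$ for each $Y\in W$.

\subsection{Requirements}

We meet the following requirements, for all reals $X$, all scenes $(W,V,Z)$ and all $Z$-r.e.\ sets $\cW$ of views.
\begin{description}
\item[$\mathcal S$] $g\in[S^{X,c}]$ if and only if $c=c_X$ and $g=g_X$.
\item[$\mathcal C$] $c_X$ obeys $z_X$, and $z_X(k)$ has value $y_X(k)$ for every $k$.
\item[$\mathcal P$] $c_{0X}(\langle k,0\rangle)+c_{1X}(\langle k,0\rangle)\equiv X^{(\alpha)}(k)\pmod2$ for every $k$.
\item[$\mathcal G$] Some true view decides $\cW$.
\end{description}

There are continuum many instances of $\mathcal G$, so we handle many in parallel. A \emph{task} consists of:
\begin{itemize}
\item nonempty, pairwise incompatible binary strings $\lambda_0,\dots,\lambda_{p-1}$ with the same first bit;
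\item numbers $k$, $a$, $a'$, and $a_{uv}$ for $u,v<p$;
\item a set $I\subseteq\{0,\dots,p-1\}$.
\end{itemize}
An \emph{instance} of the task is a tuple of reals $(Y_u)_{u<p}$ such that $\lambda_u\subseteq Y_u$ and $Y_v=\Phi_{a_{uv}}(Y_u^{(k)})$ for all $u,v$, and such that
\[
\big(\{Y_u:u<p\},\ \{Y_u:u\in I\},\ \Phi_a(Y_0^{(k)})\big)
\]
is a scene $(W,V,Z)$. Its set $\cW$ is the $a'$-th $Z$-r.e.\ set of views, with the components of a view listed in the order of the tuple.

Every instance of $\mathcal G$ arises in this way from some task. A real belongs to at most one instance of a given task: the strings $\lambda_u$ determine its position, and the indices $a_{uv}$ then determine the other members. Fix a computable list of the tasks in which each appears infinitely often.

The next lemma is the reason for using blocks.

\begin{lemma}\label{lem:decide}
Let $P$ be a view of a scene $(W,V,Z)$ and let $\cW$ be r.e.\ in $Z$. There are a continuation $Q$ of $P$ that decides $\cW$ and, for each $Y\in W$, a $j_Y$-block $b_Y$ of the tower for $Y$, such that $\tau^Q_Y\subseteq\tau^P_Y\cat b_Y$.
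\end{lemma}

\begin{proof}
For $\vec x\in\omega^W$ let $P[\vec x]$ be $P$ with each $\tau_Y$ replaced by $\tau_Y\cat x_Y$. If some $P[\vec x]$ has no continuation in $\cW$, take $Q=P[\vec x]$, and let $b_Y$ be any block beginning with $x_Y$.

Otherwise $Z$ can find, for each $\vec x$, a continuation $Q_{\vec x}\in\cW$ of $P[\vec x]$. Let $\ell(\vec x)$ be the greatest length of any of its strings $\tau_Y$. By the choice of the $j_Y$, Lemma \ref{lem:permit} applies. It gives $\vec x$ with $\ell(\vec x)<m^Y_{j_Y}(x_Y)$ for all $Y\in W$. So the new part of each $\tau_Y$ in $Q_{\vec x}$ is an initial segment of a block beginning with $x_Y$. Take $Q=Q_{\vec x}$.
\end{proof}

\subsection{Rounds}

At the start of round $n$ we have strings $\gamma_X,\zeta_X,\pi_X$ for every $X$. They will be initial segments of $c_X,z_X,g_X$ respectively, and they are empty when $n=0$. We maintain the following conditions.
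\begin{enumerate}
\item[(I1)] $|\pi_X|=2n$, both $\gamma_X$ and $\zeta_X$ have length at least $n$, and $\gamma_X$ obeys $\zeta_X$.
\item[(I2)] For all $c\supseteq\gamma_X$ we have $\pi_X\in S^{X,c}$, and the stems $\sigma_j(\pi_X)$ are the same for all such $c$.
\item[(I3)] $\gamma_{0X}$ and $\gamma_{1X}$ have the same length and satisfy $\mathcal P$ on their domain.
\end{enumerate}
Round $n$ has three steps. Every choice is the least one in a fixed ordering of codes.

\subsubsection*{Step 1: genericity}
Consider each instance of the $n$-th task in which $j_Y<2n$ for all $Y\in W$. The strings $g_Y\rs j_Y$ are already determined, so Definition \ref{def:continue} makes sense. Apply Lemma \ref{lem:decide} to the view
\[
P=(\gamma_Y,\sigma_{j_Y}(\pi_Y),\zeta_Y)_{Y\in W}
\]
to get $Q$ and blocks $b_Y$. For $Y\in W$, replace $\gamma_Y$ and $\zeta_Y$ by $\gamma^Q_Y$ and $\zeta_Y^Q$. Let $d_Y$ be the number given by Lemma \ref{lem:steer} for $j_Y$, $2n$ and $b_Y$. Distinct instances are disjoint, so these actions do not conflict.

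For every other real $X$ put $d_X=0$, except that in round $0$ we put $d_X=1$ if $X\in B$. No instance acts in round $0$.

\subsubsection*{Step 2: certification}
Let $\eta_X$ be the shortest initial segment of $h_X$ that properly extends the $\eta_X$ of the previous round (the empty string if $n=0$) and on which $\Phi_e(\eta_X;n)$ halts within $|\eta_X|$ steps. Replace $\pi_X$ by $\pi_X\cat d_X\cat\eta_X$. The choice of $e$ below will ensure that
\begin{equation}\label{eq:fix}
\Phi_e(h_X;n)=\langle d_X,\gamma_X\rs n\rangle.
\end{equation}
Hence the new $\pi_X$ lies in $S^{X,c}$ for every $c\supseteq\gamma_X$.

All reals that acted in Step 1 have the same first bit. So for each $X$, at most one of $\gamma_{0X}$ and $\gamma_{1X}$ has changed. We can therefore extend them to infinite sequences $c^*_{0X}$ and $c^*_{1X}$ that obey their logs and satisfy $\mathcal P$. Do so by giving each undefined entry in turn the least value consistent with these constraints.

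Compute all the stems of $\pi_{0X}$ and $\pi_{1X}$, using $c^*_{0X}$ and $c^*_{1X}$ respectively. Choose $N>n$ above the uses of these computations and above the current lengths of both tables. Replace $\gamma_{bX}$ by $c^*_{bX}\rs N$ for $b<2$.

\subsubsection*{Step 3: coding}
For each $X$ and $i<r$, the $n$-th entries of $\gamma_{\theta_iX}$ and of $\sigma_0(\pi_{\theta_iX})$ are now defined. They determine $y_X(n)$. If $|\zeta_X|=n$, append the entry $\langle|\gamma_X|,y_X(n)\rangle$ to $\zeta_X$. This places no constraint on the existing entries of $\gamma_X$.

This ends the round, and (I1)--(I3) now hold for $n+1$.

\subsubsection*{The choice of $e$}
To determine $d_X$ and $\gamma_X\rs n$ in round $n$, we need to follow the construction for only finitely many reals. Indeed, in each round the action at a real depends only on its neighbors under the $\theta_i$, on the real obtained by changing its first bit, and on the instances that contain these reals. All the reals involved are arithmetic in $X$, with indices that $X^{(\omega)}$ can find. We need only answers to arithmetic questions about them and finitely many bits of their $\alpha$-th jumps, and $h_X$ supplies these uniformly.

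So from $e$ we can compute an index $e^*$ for the following functional. With oracle $h_X$ and input $n$, it simulates rounds $0,\dots,n-1$ and Step 1 of round $n$, and outputs $\langle d_X,\gamma_X\rs n\rangle$. By the recursion theorem, fix $e$ with $\Phi_e=\Phi_{e^*}$.

Suppose that \eqref{eq:fix} holds for all reals in all rounds before $n$. Then those rounds are well defined, and so is Step 1 of round $n$. Hence $\Phi_{e^*}(h_X;n)$ halts with the intended value for every $X$. This is \eqref{eq:fix} for round $n$. By induction the construction is well defined.

Let $c_X,z_X,g_X$ be the unions of the strings $\gamma_X,\zeta_X,\pi_X$. Then $g_X\in[S^{X,c_X}]$, and Lemma \ref{lem:tower} gives the functions $f_{X,j}$. All these functions are uniformly computable in $X^{(\alpha)}$.

\subsection{Verification}

\begin{lemma}\label{lem:req}
All the requirements are met.
\end{lemma}

\begin{proof}
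Requirement $\mathcal P$ follows from (I3).

For $\mathcal S$, suppose that $g=(d_0,\eta_0,d_1,\eta_1,\dots)\in[S^{X,c}]$. By (a), $\bigcup_n\eta_n$ is a path through $U^X$, so it is $h_X$. By (b), the $\eta_n$ are the strings chosen in Step 2. By (c) and \eqref{eq:fix}, the $d_n$ are the numbers chosen in Step 1, and $c\rs n=c_X\rs n$ for all $n$. So $c=c_X$ and $g=g_X$.

For $\mathcal G$, choose a task with the given scene and set $\cW$ as an instance. Choose a round $n$ devoted to this task with $2n>j_Y$ for all $Y\in W$. Step 1 produces a view $Q$ that decides $\cW$. Its strings $\gamma_Y^Q$ and $\zeta_Y^Q$ are initial segments of $c_Y$ and $z_Y$. By (I2) and Lemma \ref{lem:steer},
\[
f_{Y,j_Y}\supseteq\sigma_{j_Y}(\pi_Y\cat d_Y)\supseteq\sigma_{j_Y}(\pi_Y)\cat b_Y\supseteq\tau_Y^Q,
\]
where $\pi_Y$ is taken at the start of the round. So $Q$ is true.

For $\mathcal C$, the table obeys the log by (I1). A log entry made in Step 3 has the right value by construction. An entry made in Step 1 has the value predicted by a view that we have just seen to be true, so it too is right.
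\end{proof}

For finite sets $V\subseteq W$ of reals, put
\[
L(W,V)=\bigoplus_{Y\in W}(c_Y\oplus f_Y)\ \oplus\ \bigoplus_{Y\in V}z_Y.
\]
In a scene $(W,V,Z)$, let $L^*(W,V)$ be the same join with $f_{Y,j_Y}$ in place of $f_Y$. By Lemma \ref{lem:tower}, $Z\oplus L(W,V)\equiv_TZ\oplus L^*(W,V)$. The same holds with $W$ and $V$ replaced by subsets.

For a functional $\Phi$ and a view $Q$, let $\Phi^Q$ be the partial function computed from $Z$ and the finite part of $L^*(W,V)$ that $Q$ proposes. It does not consult $\zeta_Y^Q$ for $Y\notin V$.

\begin{lemma}\label{lem:true}
If $P$ is true and $\Phi(Z\oplus L^*(W,V);x)$ halts, then $\Phi^Q(x)$ halts for some true continuation $Q$ of $P$.
\end{lemma}

\begin{proof}
Extend $\zeta_Y$ along $z_Y$ beyond the use, for each $Y\in V$. Then extend all the $\gamma_Y$ and $\tau_Y$ along $c_Y$ and $f_{Y,j_Y}$, beyond the use and far enough to predict every new log value. By $\mathcal C$ the result is a view that continues $P$.
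\end{proof}

\begin{lemma}\label{lem:jump}
For every scene, $(Z\oplus L(W,V))'\le_TZ'\oplus L(W,W)$. If $X\in W$, then $X^{(\alpha)}$ can find an index for this reduction from indices for the scene.
\end{lemma}

\begin{proof}
To decide whether $\Phi(Z\oplus L^*(W,V);x)$ halts, let $\cW$ be the set of views $Q$ for which $\Phi^Q(x)$ halts. The oracle $Z\oplus L(W,W)$ can list the true views, and $Z'$ can tell whether a view decides $\cW$. By $\mathcal G$ we find a true view $P$ that does. If $P\in\cW$ then the computation halts. Otherwise it diverges, by Lemma \ref{lem:true}.

This procedure depends only on the numbers $j_Y$, the strings $g_Y\rs j_Y$, indices for $Y^{(j_Y)}\le_TZ$, and the action of the moves on $V$. The oracle $X^{(\alpha)}$ can find all of these.
\end{proof}

Given $X$, let $V_0=\emptyset$ and $V_1=\{X\}$. For $k\ge1$ let $V_{k+1}$ consist of $V_k$ and its images under the moves. Let $Z_0=X$ and $Z_{k+1}=Z_k'\oplus\bigoplus V_{k+2}$. Each $(V_{k+1},V_k,Z_k)$ is a scene, and all its members are reachable from $X$. By Lemma \ref{lem:jump} and induction,
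\begin{equation}\label{eq:jumps}
F(X)^{(k)}\le_TZ_k\oplus L(V_{k+1},V_k),
\end{equation}
with an index that $X^{(\alpha)}$ can find from $k$.

\begin{lemma}\label{lem:generic}
Let $(W,V,Z)$ be a scene.
\begin{enumerate}
\item Suppose that $Y\in W\setminus V$ is not the image of a member of $V$ under a move. Then $f_Y\not\le_TZ\oplus L(W\setminus\{Y\},V)$.
\item If $C$ is r.e.\ in $Z$ and $C\le_TZ\oplus L(W,V)$, then $C\le_TZ$.
\item Suppose that $W$ is the disjoint union of $W_0$ and $W_1$, and that every move sends $V\cap W_i$ into $W_i$ for $i<2$. If $C\le_TZ\oplus L(W_i,V\cap W_i)$ for both $i$, then $C\le_TZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part we define a $Z$-r.e.\ set $\cW$ that contains no true view. By $\mathcal G$ there is then a true view $P$ with no continuation in $\cW$.

(1) Suppose the reduction exists. Then $f_{Y,j_Y}=\Phi(Z\oplus L^*(W\setminus\{Y\},V))$ for some $\Phi$. Let $\cW$ consist of the views $Q$ such that, for some $x$, the values $\Phi^Q(x)$ and $\tau^Q_Y(x)$ are defined and different.

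Let $x=|\tau_Y^P|$. By Lemma \ref{lem:true}, take a continuation $Q$ of $P$ for which $\Phi^Q(x)$ halts. Replace its $Y$-component by
\[
\big(\gamma^P_Y,\ \tau_Y^P\cat(\Phi^Q(x)+1),\ \zeta_Y^P\big).
\]
Neither $\Phi$ nor clause (3) of Definition \ref{def:continue} consults this component. So we obtain a continuation of $P$ in $\cW$, a contradiction.

(2) Let $C=\Phi(Z\oplus L^*(W,V))$. Let $\cW$ consist of the views $Q$ with $\Phi^Q(x)=0$ for some $x\in C$. By Lemma \ref{lem:true} and the choice of $P$, we have $x\notin C$ if and only if $\Phi^Q(x)=0$ for some continuation $Q$ of $P$. So the complement of $C$ is also r.e.\ in $Z$.

(3) Let $C=\Psi_i(Z\oplus L^*(W_i,V\cap W_i))$ for $i<2$. Let $\cW$ consist of the views $Q$ such that, for some $x$, the values $\Psi_0^Q(x)$ and $\Psi_1^Q(x)$ are defined and different.

Given $x$, use $Z$ to find a continuation $Q$ of $P$ for which $\Psi_0^Q(x)$ halts. One exists by Lemma \ref{lem:true}. Replace the $W_1$-components of $Q$ by those of a true continuation for which $\Psi_1(x)$ halts. The result still continues $P$, so it is not in $\cW$. Hence $\Psi_0^Q(x)=C(x)$.
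\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By $\mathcal S$ and Lemma \ref{lem:tower}(1), $(c_X,f_X)$ is the only pair $(c,f)$ such that $f$ is a path through the tree $T_\emptyset$ built over $S^{X,c}$. This condition is $\Pi^0_2$ in $X$, $c$ and $f$, so $F$ is a singleton operator.

The value $f_X(0)=g_X(0)$ tells whether $X\in B$. By $\mathcal C$, we have $y_X(k)=\lim_tc_X(\langle k,t\rangle)$. Since $\theta_iX$ is uniformly computable from a fixed finite jump of $X$, it follows that $F(\theta_iX)$ is uniformly computable from a fixed finite jump of $F(X)$.

\eqref{m:jump} Applying Lemma \ref{lem:generic}(1) to the scenes $(\{X\},\emptyset,X^{(k)})$ shows that $f_X\not\le_TX^{(k)}$ for every $k$. By \eqref{eq:jumps} and its uniformity, $F(X)^{(\omega)}\le_TX^{(\alpha)}$. Conversely, by Lemma \ref{lem:tower}(2), $f_X\oplus X^{(\omega)}$ computes $g_X$. From $g_X$ we recover $h_X\equiv_TX^{(\alpha)}$.

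\eqref{m:reach} If $Y$ is reachable from $X$, then $F(Y)\le_aF(X)$ by iterating the reductions above. Suppose that $Y$ is not reachable from $X$ but $F(Y)\le_TF(X)^{(k)}$. Then \eqref{eq:jumps} contradicts Lemma \ref{lem:generic}(1) for the scene $(V_{k+1}\cup\{Y\},V_k,Z_k\oplus Y)$.

\eqref{m:meet} Let $C$ be computable from both $F(X)^{(k)}$ and $F(Y)^{(k)}$. Take the $k$-th scenes of $X$ and of $Y$. Form a single scene from them by taking unions of the finite sets and the join $Z$ of the two oracles. By \eqref{eq:jumps} and Lemma \ref{lem:generic}(3), $C\le_TZ\le_aX$.

\eqref{m:avoid} Suppose that $U^{(\omega)}\le_TF(X)^{(k)}$, and consider the scene $(V_{k+1},V_k,Z)$ with $Z=Z_k\oplus U$. By \eqref{eq:jumps}, every $U^{(n)}$ is computable in $Z\oplus L(V_{k+1},V_k)$. By Lemma \ref{lem:generic}(2) and induction on $n$, every $U^{(n)}$ is computable in $Z$. So $U^{(\omega)}\le_TZ''\le_aX$ by Lemma \ref{lem:EP}.

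\eqref{m:split} By $\mathcal P$, the join $F(0X)\oplus F(1X)$ computes $X^{(\alpha)}$. The converse follows from \eqref{m:jump}.
\end{proof}

\end{document}
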